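\documentclass{amsproc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\newcommand{\ot}{\otimes}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sc}{\mathcal S}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Dih}{\mathbb D}
\newcommand{\Z}{\mathbb Z}
\newcommand{\toba}{\mathfrak B}
\newcommand{\lh}{\rightharpoonup}
\newcommand{\rh}{\leftharpoonup}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Dic}{Dic}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{exas}[thm]{Examples}
\numberwithin{equation}{section}

\begin{document}

\title[The Chevalley property in dimension $8p$]
{An elementary classification of Hopf algebras of dimension $8p$ with the Chevalley property}
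\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Beattie, Garc\'ia, Ng and Roat determined the nonsemisimple Hopf algebras of dimension $8p$, $p$ an odd prime, whose coradical is a Hopf subalgebra. We give a short proof of their theorem. It uses neither the classification of semisimple Hopf algebras of dimension $4p$ nor any classification of Nichols algebras.
\end{abstract}

\maketitle

\section{Introduction}

The classification of Hopf algebras of a given dimension goes back to questions of Kaplansky, and complete answers are known mainly for dimensions with few prime factors; see \cite{BG}. In dimension $8p$, with $p$ an odd prime, Beattie, Garc\'ia, Ng and Roat \cite[Theorem 3.16]{BGNR} settled the nonsemisimple case under the assumption that the coradical is a Hopf subalgebra. The pointed examples are among those found by Gra\~na \cite{Gr1}. If neither the Hopf algebra nor its dual is pointed, it is one of two Hopf algebras constructed by C\u alinescu, D\u asc\u alescu, Masuoka and Menini \cite{CDMM}. Ng and Wang \cite{NW} recently used this theorem in completing the nonsemisimple classification in dimension $24$.

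The proof in \cite{BGNR} runs through the list of semisimple Hopf algebras of dimension $4p$ (see \cite{Na,ENO}). For the members of that list it invokes the case-by-case determination of quantum lines and their liftings in \cite{CDMM}. The remaining cases are handled with results on Nichols algebras over dihedral groups \cite{AHS}, Heckenberger's classification of diagonal braidings, Gra\~na's classification in index less than $32$, and the theory of pointed Hopf algebras over abelian groups.

The proof below needs none of these results. Besides general facts on finite-dimensional Hopf algebras, it quotes only the semisimple classification in dimensions $p$ and $2p$. The main point is that a coradical of dimension $4p$ comes with a one-dimensional Yetter-Drinfeld module of braiding $-1$. This module imposes a parity condition on tensor products. Together with the class equation, the condition yields a central group-like element, from which the coradical can be read off. In the pointed case we obtain explicit generators and relations.

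Several ideas are borrowed. The framework is the lifting method of \cite{AS1}, and Lemma \ref{lem:lift} is a standard instance of it (compare \cite{AS1,CDMM,AV}). The trace argument of Lemma \ref{lem:eight} follows \cite[Proposition 4.14]{BG} and \cite[Theorem 3.5]{BGNR}. The divisibility in Step 3 of Lemma \ref{lem:pointed} is a special case of Gra\~na's freeness theorem \cite{Gr2}. Finding central group-likes by the class equation is the method of Kac, Zhu and Masuoka \cite{Z,Ma1,Ma2}. Lemma \ref{lem:parity} is a Hopf algebra form of a familiar property of ``q-type'' objects in super categories, see \cite{ALW}. Finally, the statement of Proposition \ref{prop:unique} can be deduced from \cite{CDMM} and the classification in dimension $4p$. For involutive data it amounts to a recent result of Shibata, Shimizu and Wakao \cite{SSW} on Hopf superalgebras of dimension $2p$, which they also derive from that classification. Our contribution at this point is a direct proof.

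Section \ref{sec:prelim} fixes the notation, states the results that we quote, and treats liftings and the class equation. In Section \ref{sec:8p} we determine the coradical and the diagram, and then prove the classification, Theorem \ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Definitions and Conventions}
The base field $\Bbbk$ is algebraically closed of characteristic zero, and $p$ is an odd prime. Hopf algebras and modules are finite-dimensional. For a Hopf algebra $A$ we write $\Delta(h)=h_1\ot h_2$, denote the antipode by $\Sc$ and the group of group-likes by $G(A)$, and put
\[
f\lh h=h_1f(h_2),\qquad h\rh f=f(h_1)h_2\qquad (f\in A^*,\ h\in A).
\]
Under $\lh$, $A$ is a free $A^*$-module of rank one. An element $x$ is \emph{$(1,t)$-primitive}, for $t\in G(A)$, if $\Delta(x)=x\ot1+t\ot x$. The dual of a group algebra $\Bbbk\Gamma$ is denoted by $\Bbbk^\Gamma$. We write $C_n$ for the cyclic group of order $n$, $\Dih_p$ for the dihedral group of order $2p$, and
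\[
\Dic_p=\langle u,y\mid u^4=y^p=1,\ uyu^{-1}=y^{-1}\rangle .
\]

We use the following results, together with the class equation recalled in Subsection \ref{subsec:class}.
\begin{enumerate}
\item[(Q1)] (Nichols--Zoeller, \cite[\S3.1]{Mo}.) Let $L$ be a Hopf subalgebra of $A$. Then $A$ is a free $L$-module, and so is every left coideal $M$ of $A$ with $LM\subseteq M$.
\item[(Q2)] (Larson--Radford \cite{LR}.) The following are equivalent: $A$ is semisimple; $A$ is cosemisimple; $\Sc^2=\id$; $\Tr(\Sc^2)\neq0$.
\item[(Q3)] (Radford's formula \cite{Ra}.) The order of $\Sc^4$ divides the least common multiple of $|G(A)|$ and $|G(A^*)|$.
\item[(Q4)] Yetter-Drinfeld modules over a semisimple Hopf algebra are completely reducible, because its Drinfeld double is semisimple \cite[Chapter 10]{Mo}.
\item[(Q5)] A semisimple Hopf algebra of dimension $p$ is a group algebra \cite{Z}. One of dimension $2p$ is isomorphic to $\Bbbk C_{2p}$, $\Bbbk\Dih_p$ or $\Bbbk^{\Dih_p}$ \cite{Ma1}.
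\end{enumerate}

A Hopf algebra $H$ has the \emph{Chevalley property} if its coradical $K=H_0$ is a Hopf subalgebra, which is then semisimple by (Q2). In this case the graded Hopf algebra associated with the coradical filtration is a bosonization $\gr H=R\#K$. The \emph{diagram} $R=\bigoplus_{n\geq0}R(n)$ is a graded Hopf algebra in ${}^K_K\mathcal{YD}$, with $R(0)=\Bbbk$ and space of primitive elements $V=R(1)$. Consequently, each Yetter-Drinfeld submodule $W\subseteq V$ generates a copy of the Nichols algebra $\toba(W)$, and the dual Hopf algebra $R^*$ in ${}^K_K\mathcal{YD}$ is generated by $V^*$. For these basic facts see \cite[\S\S1--2]{AS2}.

\subsection{On skew-primitives, YD-data and liftings}

\begin{lem}\label{lem:commute}
If a $(1,t)$-primitive element $z$ commutes with $t$, then $z\in\Bbbk(1-t)$.
\end{lem}

\begin{proof}
The Hopf subalgebra generated by $t$ and $z$ has coradical $\Bbbk\langle t\rangle$. It is commutative, so $\Sc^2=\id$ on it, and it is cosemisimple by (Q2). Hence $z\in\Bbbk\langle t\rangle$, where every $(1,t)$-primitive element is a multiple of $1-t$.
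\end{proof}

\begin{definition}[cf.\ \cite{CDMM}]
A \emph{YD-datum} $(K,g,\chi)$ consists of a semisimple Hopf algebra $K$ and elements $g\in G(K)$, $\chi\in G(K^*)$ such that $\chi(g)=-1$ and
\begin{equation}\label{eq:yd}
(\chi\lh h)\,g=g\,(h\rh\chi)\qquad\text{for all }h\in K.
\end{equation}
An isomorphism of YD-data is a Hopf algebra isomorphism that respects $g$ and $\chi$.
\end{definition}

The conditions say exactly that $h\cdot x=\chi(h)x$ and $\delta(x)=g\ot x$ make $\Bbbk x$ a Yetter-Drinfeld module with braiding $-1$. Its Nichols algebra is $R_{-1}=\Bbbk[x]/(x^2)$.

Both $g$ and $\chi$ have even order, and $g$ is central in $G(K)$. Evaluating elements of $K^*$ on \eqref{eq:yd} shows that $(K^*,\chi,g)$ is again a YD-datum. Also, \eqref{eq:yd} can be rewritten as $ghg^{-1}=\chi\lh h\rh\chi^{-1}$. By iteration,
\begin{equation}\label{eq:central}
g^n\text{ is central in }K\iff\chi^n\text{ is central in }K^*.
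\end{equation}

\begin{lem}\label{lem:lift}
Let $H$ have the Chevalley property, with coradical $K$ and diagram $R$. Assume that $V=\Bbbk v_1\oplus\dots\oplus\Bbbk v_n$, where $\Bbbk v_i$ is given by a YD-datum $(K,g_i,\chi_i)$ and $\chi_i(g_j)\chi_j(g_i)=1$ for all $i,j$. Assume also that the monomials $v_1^{a_1}\cdots v_n^{a_n}$, $a_i\in\{0,1\}$, form a basis of $R$. Then $H$ is generated by $K$ and $(1,g_i)$-primitive elements $x_i$, with defining relations
\begin{equation}\label{eq:rel}
hx_i=\chi_i(h_1)x_ih_2,\qquad x_i^2=\mu_i(1-g_i^2),\qquad
x_ix_j-\chi_j(g_i)x_jx_i=\lambda_{ij}(1-g_ig_j)
\end{equation}
for $h\in K$ and $i<j$, where $\mu_i,\lambda_{ij}\in\Bbbk$.
\end{lem}

\begin{proof}
Let $M\subseteq H_1$ be the preimage of $V\subseteq H_1/K$. With the adjoint action and the coaction $\Delta$, $H$ is a Yetter-Drinfeld module over itself, and so is $H/\Bbbk1$. The space $M$ is stable under the adjoint action of $K$, and $\Delta(x)\in x\ot1+K\ot M$ for $x\in M$. Hence $M/\Bbbk1$ is a Yetter-Drinfeld module over $K$ with quotient $V$. By (Q4) the quotient map splits. So $v_i$ has a preimage $x_i\in M$ with $\eps(x_i)=0$ such that
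\[
h_1x_i\Sc(h_2)-\chi_i(h)x_i\in\Bbbk1\quad(h\in K),\qquad \Delta(x_i)-g_i\ot x_i\in H\ot1.
\]
Applying $\eps$ to the first expression gives the first relation in \eqref{eq:rel}. Applying $\id\ot\eps$ to the second shows that $x_i$ is $(1,g_i)$-primitive.

For $i\le j$ put $q_{ij}=\chi_j(g_i)$ and $z=x_ix_j-q_{ij}x_jx_i$; thus $z=2x_i^2$ if $i=j$. Then
\[
\Delta(z)=z\ot1+g_ig_j\ot z+(g_ix_j-q_{ij}x_jg_i)\ot x_i+(x_ig_j-q_{ij}g_jx_i)\ot x_j,
\]
and the last two terms vanish. Conjugation by $g_ig_j$ multiplies $z$ by $q_{ii}q_{ij}q_{ji}q_{jj}=1$. So Lemma \ref{lem:commute} gives the other relations.

The algebra defined by \eqref{eq:rel} is spanned by the products $x_1^{a_1}\cdots x_n^{a_n}h$, with $a_i\in\{0,1\}$ and $h$ in a basis of $K$. These products form a basis of $H$, since their classes form a basis of $\gr H$. Therefore the relations are defining.
\end{proof}

For $n=1$ we denote the presentation \eqref{eq:rel} by $H(K,g,\chi,\mu)$. Note that $H(K,g,\chi,0)=R_{-1}\#K$, and that rescaling $x$ multiplies $\mu$ by an arbitrary nonzero scalar.

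\begin{exas}\label{ex:two}
$(a)$ The Hopf algebra $A_{4p}$ \cite[Definition 3.3]{Ma3} is, as an algebra, the group algebra of $\langle a\rangle\times\langle s_+,s_-\rangle$, where $a^2=s_\pm^2=(s_+s_-)^p=1$. The element $a$ is group-like, and
\[
\Delta(s_\pm)=s_\pm\ot e_0s_\pm+s_\mp\ot e_1s_\pm,\qquad e_0=\tfrac12(1+a),\quad e_1=\tfrac12(1-a).
\]
It is semisimple of dimension $4p$, and is neither commutative nor cocommutative. Conjugation by the involution $w=(s_+s_-)^{(p-1)/2}s_+$ interchanges $s_+$ and $s_-$. Hence $\Delta(b)=b\ot e_0b+wbw\ot e_1b$ for all $b\in\langle s_+,s_-\rangle$, and $w$ is group-like.

Define $\chi$ by $\chi(a)=\chi(s_\pm)=-1$. Then $\chi(w)=-1$, $\chi\lh s_\pm=-s_\mp$ and $s_\pm\rh\chi=-s_\pm$. So \eqref{eq:yd} holds on the generators, and $(A_{4p},w,\chi)$ is a YD-datum. It defines the Hopf algebra $R_{-1}\#A_{4p}$. By Proposition \ref{prop:unique}, all YD-data on $A_{4p}$ are isomorphic, so this notation is unambiguous.

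$(b)$ Let $g\in\Bbbk^{\Dic_p}$ be the linear character with $g(u)=\sqrt{-1}$ and $g(y)=1$. Let $\chi$ be evaluation at the central element $u^2$. This is a YD-datum, and
\[
\Hc_{8p}=H(\Bbbk^{\Dic_p},g,\chi,-1).
\]
In \cite{BGNR} the same presentation is written in terms of two generators $a=g^2$ and $b$ of $\Bbbk^{\Dic_p}$. The relations then read $ax=xa$, $bx=-xb$ and $x^2=a-1$.
\end{exas}

\subsection{On the class equation}\label{subsec:class}
Let $K$ be a semisimple Hopf algebra. We identify a $K$-module with its character, and let $C(K)\subseteq K^*$ be the algebra spanned by the characters. Sums over $U$ run over the simple modules. For an idempotent $e\in C(K)$ put $d(e)=\dim eK^*$. The algebra $C(K)$ is semisimple \cite{Z}. Hence each algebra map $f:C(K)\to\Bbbk$ determines a central primitive idempotent $e_f$, with $ve_f=f(v)e_f$ for all $v\in C(K)$.
\begin{enumerate}
\item[(Q6)] (Kac--Zhu; see \cite{Z,Lo,Ma2}.) If $e\in C(K)$ is a primitive idempotent, then $d(e)$ divides $\dim K$. One has $d(e_{\dim})=1$. If $d(e)=1$ for some $e\neq e_{\dim}$, then $K$ has a central group-like element different from $1$.
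\end{enumerate}

Let $\tau(v)$ be the coefficient of the trivial character $\eps$ in $v\in C(K)$. Thus $\tau$ is evaluation at the normalized integral $\Lambda$ of $K$. The regular character of $K^*$ is $(\dim K)\Lambda$, so
\begin{equation}\label{eq:d}
d(e)=\tau(e)\dim K .
\end{equation}

For an algebra map $f:C(K)\to\Bbbk$ put $c(f)=\sum_Uf(U)f(U^*)$ and $z_f=\sum_Uf(U^*)U$. Since $\tau(UW^*)=\delta_{U,W}$ for simple $U$ and $W$, we have $\tau(vz_f)=f(v)$ for all $v$. By nondegeneracy of this form, $vz_f=f(v)z_f$, and so $z_f=c(f)e_f$. Now $\tau(z_f)=1$, and $f(z_{\dim})=0$ if $f\neq\dim$. Therefore
\begin{equation}\label{eq:orth}
c(f)\,d(e_f)=\dim K,\qquad\qquad \sum_Uf(U)\dim U=0\quad\text{if }f\neq\dim.
\end{equation}
In particular, $c(f)$ is a positive divisor of $\dim K$.

\begin{lem}\label{lem:parity}
Let $(K,g,\chi)$ be a YD-datum with $\chi^2=\eps$. Then $\chi$ is central in $C(K)$. If $U$ is a module with $\chi\ot U\simeq U$, then $U\ot U^*\simeq Z\oplus(\chi\ot Z)$ for some module $Z$.
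\end{lem}

\begin{proof}
Put $\alpha(h)=\chi\lh h$ and $\beta(h)=h\rh\chi$. For any module $W$, the modules $W\ot\chi$ and $\chi\ot W$ are $W$ with the action twisted by $\alpha$ and $\beta$, respectively. By \eqref{eq:yd}, the action of $g$ is an isomorphism between them. This proves the first claim.

If $\chi\ot U\simeq U$, it follows that also $\chi\ot U^*\simeq U^*$. Choose invertible operators $J$ on $U$ and $J'$ on $U^*$ such that $Jh=\beta(h)J$ and $J'h=\beta(h)J'$ for all $h\in K$. Then $Jg=-gJ$ and $(gJ)h=\alpha(h)(gJ)$. Hence the invertible operators
\[
P=J\ot\id,\qquad T=gJ\ot J'
\]
on $U\ot U^*$ anticommute. We have $Ph=\beta(h)P$, because $(\beta\ot\id)\Delta=\Delta\beta$. The operator $T$ is $K$-linear, because $\chi^2=\eps$ gives $(\alpha\ot\beta)\Delta=\Delta$.

Thus the generalized eigenspaces of $T$ are submodules, and $P$ interchanges those belonging to $\xi$ and $-\xi$. Choose one eigenspace from each such pair, and let $Z$ be their sum. Then $U\ot U^*=Z\oplus PZ$ and $PZ\simeq\chi\ot Z$.
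\end{proof}

\section{Nonsemisimple Hopf algebras of dimension $8p$ with the Chevalley property}\label{sec:8p}

\subsection{The coradical and the diagram}
In this subsection $H$ is nonsemisimple of dimension $8p$ and has the Chevalley property. We write $K=H_0$, $\gr H=R\#K$ and $V=R(1)$. Then $\dim R\cdot\dim K=8p$, and $V\neq0$ by (Q2).

\begin{lem}\label{lem:eight}
The dimension of $K$ is not $8$.
\end{lem}

\begin{proof}
Suppose that $\dim K=8$, and put $A=\gr H$. Then $G(A)=G(K)$. Also $G(A^*)=G(K^*)$, since the elements of positive degree span a nilpotent ideal. Both groups are $2$-groups, so by (Q3) the order of $\Sc^2$ on $A$ is a power of $2$.

The algebra automorphism $\Sc^2$ preserves $R$ and is the identity on $K$. As $A$ is not cosemisimple, (Q2) gives $0=\Tr(\Sc^2)=8\Tr(\Sc^2|_R)$. But $\Tr(\Sc^2|_R)$ is a sum of $p$ powers of a root of unity $\zeta$ of $2$-power order. The ring map $\Z[\zeta]\to\Z/2\Z$, $\zeta\mapsto1$, sends this sum to $1$, a contradiction.
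\end{proof}

\begin{lem}\label{lem:pointed}
Suppose that $K=\Bbbk G$ with $|G|\neq4p$. Then $G\simeq C_{2p}$, and the hypotheses of Lemma \ref{lem:lift} hold with $n=2$.
\end{lem}

\begin{proof}
Let $V=\bigoplus_{t\in G}V_t$ be the grading given by the coaction.

\emph{Step 1. Each $t\in G$ acts on $V_t$ by $-1$, and $v^2=0$ for $v\in V_t$.}
Let $0\neq v\in V_t$ with $t\cdot v=qv$. In $\gr H$, the element $v$ is $(1,t)$-primitive and $tv=qvt$. By Lemma \ref{lem:commute}, $q\neq1$; let $m$ be its order. The quantum binomial formula shows that $v^{m-1}\neq0$ and that $v^m$ is $(1,t^m)$-primitive. Since $v^m$ commutes with $t$ and has positive degree, it is zero by Lemma \ref{lem:commute}. Hence $t$ and $v$ generate a Hopf subalgebra of dimension $m\ord(t)$. As $m$ divides $\ord(t)$, (Q1) gives $m^2\mid8p$. So $m=2$, as claimed.

In particular, $t$ has even order whenever $V_t\neq0$. By Lemma \ref{lem:eight}, we are left with $|G|\in\{2,4,2p\}$.

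\emph{Step 2. We have $|G|\neq2$ and $\dim V\geq2$.}
If either assertion fails, then $V=V_t$ for a single $t$. The braiding of $V$ is then minus the flip, so $R$ contains the exterior algebra $\toba(V)=\bigwedge V$. In $R^*\#\Bbbk G$, every $y\in V^*$ is $(1,t^{-1})$-primitive and anticommutes with $t$, whence $y^2=0$ as in Step 1. So $R^*$ is a quotient of $\bigwedge V^*$, and $\dim R=2^{\dim V}$. This is impossible if $|G|=2$, because then $\dim R=4p$. It is also impossible if $\dim V=1$, because $\dim R>2$.

\emph{Step 3. We have $|G|\neq4$.}
Otherwise $G$ is abelian, and $V$ contains two distinct one-dimensional Yetter-Drinfeld submodules $\Bbbk v_1$ and $\Bbbk v_2$. The Nichols algebra $B=\toba(\Bbbk v_1\oplus\Bbbk v_2)\subseteq R$ is $\Z^2$-graded; let $P(z_1,z_2)$ be its Hilbert polynomial. By (Q1), $\dim B$ divides $2p$.

Again by (Q1), $B\#\Bbbk G$ is free over the Hopf subalgebra generated by $G$ and $v_i$, and hence over $\Bbbk[v_i]/(v_i^2)$. So the kernel of left multiplication by $v_i$ on $B$ equals its image, which implies that $1+z_i$ divides $P$. Thus $(1+z_1)(1+z_2)$ divides $P$ in $\Z[z_1,z_2]$. It follows that $4$ divides $P(1,1)=\dim B$, a contradiction.

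\emph{Step 4. The case $|G|=2p$.}
Here $\dim R=4$. Let $v\in V_s$ and $v'\in V_t$ be linearly independent. The component in $V\ot V$ of the coproduct of $vv'$ in $R$ is
\begin{equation}\label{eq:comp}
v\ot v'+(s\cdot v')\ot v\neq0.
\end{equation}
So $vv'\neq0$, which forces $\dim V=2$ and $\dim R(2)=1$. If $G$ were dihedral, Step 1 would give $V_t\neq0$ for one reflection $t$, and hence for all $p\geq3$ of them. Therefore $G\simeq C_{2p}$.

Now $V=\Bbbk v_1\oplus\Bbbk v_2$, where by Step 1 each $\Bbbk v_i$ is given by a YD-datum $(K,g_i,\chi_i)$. The elements $1,v_1,v_2,v_1v_2$ form a basis of $R$. Since $v_2v_1$ is a multiple of $v_1v_2$, \eqref{eq:comp} shows that $v_2\ot v_1+\chi_1(g_2)v_1\ot v_2$ is a multiple of $v_1\ot v_2+\chi_2(g_1)v_2\ot v_1$. This means that $\chi_1(g_2)\chi_2(g_1)=1$.
\end{proof}

\begin{prop}\label{prop:coradical}
Either $H$ is pointed with $G(H)\simeq C_{2p}$, or $\dim K=4p$. In the latter case $H\simeq H(K,g,\chi,\mu)$ for some YD-datum $(K,g,\chi)$ and some $\mu\in\Bbbk$.
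\end{prop}

\begin{proof}
Suppose that $\dim K\neq4p$. By Lemma \ref{lem:eight}, $\dim K\in\{1,2,4,p,2p\}$. A cosemisimple Hopf algebra of dimension at most $4$ has no room for a matrix coalgebra besides $\Bbbk1$. So by (Q5), $K$ is a group algebra or $K\simeq\Bbbk^{\Dih_p}$. In the first case Lemma \ref{lem:pointed} applies. In the second, $(\gr H)^*$ is a graded Hopf algebra of dimension $8p$ whose component of degree zero is $\Bbbk\Dih_p$. It is therefore pointed with group $\Dih_p$, contrary to Lemma \ref{lem:pointed}.

If $\dim K=4p$, then $R=\Bbbk1\oplus\Bbbk v$ with $v$ primitive and $v^2=0$. Taking the coproduct of $v^2$ shows that the braiding of $\Bbbk v$ is $-1$. Now apply Lemma \ref{lem:lift} with $n=1$.
\end{proof}

\subsection{YD-data of dimension $4p$}
In this subsection $(K,g,\chi)$ is a YD-datum such that $\dim K=4p$ and $K$ is neither commutative nor cocommutative. These hypotheses are also satisfied by $(K^*,\chi,g)$.

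\begin{lem}\label{lem:groups}
Each of the groups $G(K)$ and $G(K^*)$ has order $2$ or $4$.
\end{lem}

\begin{proof}
By duality it suffices to treat $G=G(K)$, whose order is even and divides $4p$. Suppose that $2p$ divides $|G|$. Choose a simple subcoalgebra $C$ of dimension $r^2>1$. Its translates $tC$, $t\in G$, span a subcoalgebra of dimension $mr^2$ for some $m$. This subcoalgebra meets $\Bbbk G$ trivially, so $mr^2\le2p$. By (Q1), $2p$ divides $mr^2$. Thus $mr^2=2p$, which is impossible as $2p$ is square-free.
\end{proof}

\begin{lem}\label{lem:centralgp}
At least one of $K$ and $K^*$ has a central group-like element of order $2$.
\end{lem}

\begin{proof}
Suppose not. By Lemma \ref{lem:groups}, neither $K$ nor $K^*$ has a nontrivial central group-like element.

\emph{Step 1. Both $g$ and $\chi$ have order $2$.}
By \eqref{eq:central} they have the same order. Suppose that it is $4$. Under $\lh$, $K$ is free over $\Bbbk\langle\chi\rangle$, so the left coideal $N=\{h\in K\mid\chi\lh h=h\}$ has dimension $p$. But $\chi(g^2)=1$ gives $g^2N\subseteq N$, so $\dim N$ is even by (Q1). This is a contradiction.

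\emph{Step 2. The group $G(K^*)$ has order $4$.}
The idempotent $E=\frac12(\eps+\chi)$ is central in $C(K)$ by Lemma \ref{lem:parity}, and $d(E)=2p$ by \eqref{eq:d}. Write $E$ as a sum of orthogonal primitive idempotents. One of them is $e_{\dim}$. By (Q6), the values of $d$ on the others are divisors of $4p$, different from $1$, with sum $2p-1$. So one of these idempotents, say $e$, has $d(e)=p$.

Since $d(E-e_{\dim})<2p$, the idempotent $E$ cannot contain two orthogonal primitive idempotents with $d=p$. All primitive idempotents of a simple component of $C(K)$ have the same value of $d$. Hence the component containing $e$ is one-dimensional, that is, $e=e_f$ for an algebra map $f$. By the same remark and \eqref{eq:orth}, $f$ is the \emph{only} algebra map $C(K)\to\Bbbk$ such that
\[
f(\chi)=1\qquad\text{and}\qquad c(f)=4.
\]

The values $f(U)$ are algebraic integers, as the characters span a ring that is finitely generated over $\Z$. The Galois conjugates of $f$ and the map $U\mapsto f(U^*)$ are algebra maps with the two displayed properties, so they all equal $f$. Hence $f(U)=f(U^*)\in\Z$ and $\sum_Uf(U)^2=4$.

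The modules $\eps$ and $\chi$ contribute $2$ to this sum, so there is another simple module $U$ with $f(U)=\pm1$. If $\chi\ot U\simeq U$, then Lemma \ref{lem:parity} gives $1=f(U\ot U^*)=2f(Z)$, which is absurd. So the simple modules on which $f$ does not vanish are exactly $\eps$, $\chi$, $U$ and $\chi\ot U$. Now \eqref{eq:orth} reads $2+2f(U)\dim U=0$. Thus $\dim U=1$ and $|G(K^*)|=4$.

\emph{Step 3. If $U$ is simple and $\dim U>1$, then $4$ divides $\dim U$.}
By the dual of Step 2, $G=G(K)$ has order $4$. The involution $g$ is not a square in $G$, because $\chi(g)=-1$ and $\chi^2=\eps$. So $G\simeq C_2\times C_2$.

Let $1\neq t\in G$. Evaluation at $t$ is an algebra map $f_t:C(K)\to\Bbbk$. Since $t^2=1$, the trace $f_t(W)=f_t(W^*)$ of $t$ on a module $W$ is an integer congruent to $\dim W$ modulo $2$. Summing over the simple modules, we get
\[
c(f_t)=\sum_Wf_t(W)^2\equiv\sum_W(\dim W)^2=4p\equiv0\pmod 4.
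\]
If $c(f_t)$ were $4p$, then $t$ would act by a scalar on each simple module and would be central. As $c(f_t)$ divides $4p$, we conclude that $c(f_t)=4$. The four one-dimensional modules already contribute $4$ to the sum, so $f_t(U)=0$. This holds for all $t\neq1$, so the subspace of $G$-invariants in $U$ has dimension $\frac14\dim U$.

\emph{Step 4. The contradiction.}
As $K$ is not commutative, it has a simple module $U$ with $\dim U>1$. A one-dimensional module $\psi$ occurs in $U\ot U^*$ once if $\psi\ot U\simeq U$, and otherwise does not occur. The number of those that occur is positive, and it is divisible by $4$ by Step 3. So all four occur, and in particular $\chi\ot U\simeq U$.

By Lemma \ref{lem:parity}, $U\ot U^*\simeq Z\oplus(\chi\ot Z)$, and $Z$ has exactly two one-dimensional constituents. Step 3 now gives $\dim Z\equiv2\pmod4$. But $\dim Z=\frac12(\dim U)^2$ is divisible by $8$.
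\end{proof}

\begin{prop}\label{prop:unique}
The YD-datum $(K,g,\chi)$ is isomorphic to the one in Example \ref{ex:two}$(a)$. In particular, $K\simeq A_{4p}$ and $g^2=1$.
\end{prop}

\begin{proof}
Assume first that $K^*$ has a central group-like element $\gamma$ of order $2$. Since $\gamma\lh h=h\rh\gamma$, the subalgebra $L=\{h\in K\mid\gamma\lh h=h\}$ is both a left and a right coideal. So it is a semisimple Hopf subalgebra, of dimension $2p$. By (Q5) and Lemma \ref{lem:groups} we may identify $L$ with $\Bbbk^{\Dih_p}$. Then $G(L)=\{1,a\}$, where $a$ is the sign character.

The restriction of $\chi$ to $L$ is evaluation at some $s\in\Dih_p$. Since $\chi^4=\eps$, either $s=1$ or $s$ is a reflection. By \eqref{eq:yd}, conjugation by $g$ preserves $L$, and
\begin{equation}\label{eq:conj}
(ghg^{-1})(r)=h(s^{-1}rs)\qquad(h\in L,\ r\in\Dih_p).
\end{equation}
If $g$ lay in the commutative algebra $L$, then \eqref{eq:conj} would give $s=1$, and hence $\chi(g)=1$. So $g\notin L$. This means that $\gamma(g)=-1$, and therefore $K=L\oplus Lg$. As $K$ is not commutative, $s$ is a reflection, and $\chi(a)=-1$. Since $g^2\in G(L)$ and $\chi(g^2)=1$, we get $g^2=1$.

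Thus $K$ is obtained from $\Bbbk^{\Dih_p}$ by adjoining a group-like involution $g$ subject to \eqref{eq:conj}, and $\chi(hg)=-h(s)$ for $h\in L$. All reflections in $\Dih_p$ are conjugate, so this determines $(K,g,\chi)$ up to isomorphism. Note also that $a$, being a class function, is central in $K$.

The initial assumption always holds. Indeed, by Lemma \ref{lem:centralgp} the only other possibility is that $K$ has a central group-like element of order $2$. Then the argument above applies to $(K^*,\chi,g)$, and its last sentence provides such an element in $K^*$.

So there is at most one YD-datum satisfying the hypotheses of this subsection, up to isomorphism, and Example \ref{ex:two}$(a)$ is one.
\end{proof}

\subsection{The classification}
We can now prove the theorem of Beattie, Garc\'ia, Ng and Roat, with part $(a)$ in explicit form.

\begin{thm}\label{thm:main}
Let $H$ be a nonsemisimple Hopf algebra of dimension $8p$ whose coradical is a Hopf subalgebra.
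\begin{enumerate}
\item[$(a)$] Suppose that $H$ is pointed, with $G=G(H)$. Then $H$ is generated by $\Bbbk G$ and $(1,g_i)$-primitive elements $x_1,\dots,x_n$ with defining relations \eqref{eq:rel}, where the $(\Bbbk G,g_i,\chi_i)$ are YD-data and either
\begin{enumerate}
\item[$(i)$] $|G|=4p$ and $n=1$, or
\item[$(ii)$] $G\simeq C_{2p}$, $n=2$ and $\chi_1(g_2)\chi_2(g_1)=1$.
\end{enumerate}
One may take $\mu_i=0$ unless $\chi_i^2=\eps$, and $\lambda_{12}=0$ unless $\chi_1\chi_2=\eps$. Thus $H$ is a lifting of a quantum linear space of dimension $2$ or $4$; these liftings belong to the first family in Gra\~na's classification \cite{Gr1}.
\item[$(b)$] If $H$ and $H^*$ are both nonpointed, then $H\simeq R_{-1}\#A_{4p}$ or $H\simeq\Hc_{8p}$.
\end{enumerate}
\end{thm}

\begin{proof}
$(a)$ If $|G|=4p$, apply Proposition \ref{prop:coradical}. Otherwise apply Lemmas \ref{lem:pointed} and \ref{lem:lift}. The restrictions on the scalars follow by conjugating \eqref{eq:rel} with elements of $G$, since the $g_i$ are central in $G$.

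$(b)$ By Proposition \ref{prop:coradical}, $H\simeq H(K,g,\chi,\mu)$ with $\dim K=4p$. The coradical $K$ is not cocommutative, because $H$ is not pointed. If $K$ is not commutative either, Proposition \ref{prop:unique} identifies the datum and gives $g^2=1$. Then $x^2=0$, and $H\simeq R_{-1}\#A_{4p}$.

It remains to treat $K=\Bbbk^\Gamma$, with $\Gamma$ nonabelian of order $4p$. If $x^2=0$, then $xK$ is a nilpotent ideal of $H$ with commutative quotient. All simple $H$-modules are then one-dimensional, so $H^*$ is pointed, contrary to the hypothesis. Hence $g^2\neq1$ and $\mu\neq0$. After rescaling $x$ we may assume that $\mu=-1$.

Now $g$ is a linear character of $\Gamma$ of even order greater than $2$, and $\chi$ is evaluation at an element $c$ with $g(c)=-1$. By \eqref{eq:central}, $c$ is central. If $\ker g$ had order at most $2$, it would be central with cyclic quotient, and $\Gamma$ would be abelian. So $g$ has order $4$, and $\ker g=\langle y\rangle$ has order $p$.

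Choose $u$ in a Sylow $2$-subgroup with $g(u)=\sqrt{-1}$. Then $u^4=1$ and $c\in\langle y\rangle u^2$, so $u^2$ commutes with $y$. Since $u$ does not, $uyu^{-1}=y^{-1}$. Therefore $\Gamma=\Dic_p$, and $c$ is its unique nontrivial central element $u^2$. This is the datum of Example \ref{ex:two}$(b)$, and so $H\simeq\Hc_{8p}$.
\end{proof}

\end{document}
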